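# An $E_\infty$ comparison of L-theory orientations and characteristic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu identified Ranicki's L-theory orientations, at the prime 2 and up to homotopy, with the characteristic classes of Morgan–Sullivan and Brumfiel–Morgan. We prove that this identification respects all higher multiplicative structure. The main step is to show that $L^s(\mathbb Z)_{(2)}$ is an $E_\infty$-algebra over $H\mathbb Z$. We also show that $L^s(\mathbb Z)\to L(\mathbb R)$ is a split square-zero extension of $E_\infty$-rings, which answers a question of Hebestreit, Land and Nikolaus.

## 1. Introduction

### 1.1. Known results

We give L-spectra the $E_\infty$-structures of [C4]. Recall that
$$\pi_*L^s(\mathbb Z)=\mathbb Z[x^{\pm1},e]/(2e,e^2),\qquad \pi_*L(\mathbb R)=\mathbb Z[x^{\pm1}],\qquad |x|=4,\quad |e|=1.$$
The 2-local connective symmetric L-spectrum and the 2-local $\frac12$-connective normal L-spectrum are
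$$\mathbb L^s=\tau_{\ge0}L^s(\mathbb Z)_{(2)},\qquad \mathbb L^n=\tau_{\ge0}L^n(\mathbb Z)\times_{H\mathbb Z/8}H\mathbb Z_{(2)}.$$
Put $B^s=BSTop$ and $B^n=BSG$. For $\star\in\{s,n\}$, let $M^\star$ be the Thom spectrum over $B^\star$, let $U\colon M^\star\to H\mathbb Z$ be its Thom class, and let $\sigma^\star\colon M^\star\to\mathbb L^\star$ be Ranicki's orientation.

For a graded commutative ring $A$, let $H(A)$ be the $E_\infty$-ring defined by $A$ with zero differential. It represents $\prod_iH^i(-;A_i)$ with the cup product.

Building on Taylor–Williams [TW], Hu [Hu, Theorems 1.3, 1.4 and §4] gives equivalences of homotopy ring spectra
$$\Phi^\star\colon\mathbb L^\star\longrightarrow H(\pi_*\mathbb L^\star).$$
They induce the identity on homotopy groups and are compatible with $\mathbb L^s\to\mathbb L^n$. At the prime 2, his main theorem is the formula
$$\Phi^\star\circ\sigma^\star=c^\star\cdot U.\tag{1}$$
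The total classes $c^\star$ have constant term 1 and the following components in positive degrees, where $V$ is the total even Wu class.

| Degree | $4k$ | $4k+1$ | $4k+3$ |
|---|---|---|---|
| $c^s$ | $l^{TOP}$ of [MS] | $VSq^1V$ | $0$ |
| $c^n$ | $l^G$ of [BM] | $VSq^1V$ | $k^G$ of [BM] |

Using $\Phi^\star$, we regard $c^\star$ as a map from $B^\star$ to $SL_1\mathbb L^\star$, the identity component of the space of units.

Formula (1) concerns homotopy classes. The following was known about higher structure.

* Away from 2, there is an $E_\infty$-equivalence $L^s(\mathbb Z)[\frac12]\simeq KO[\frac12]$ [LN], and Ranicki's orientation corresponds to Sullivan's [Ba, Hu]. So only the prime 2 is at issue.
* At 2, Hebestreit–Land–Nikolaus [HLN] obtain an $E_2$-map $H\mathbb Z\to MSO_{(2)}\to L^s(\mathbb Z)_{(2)}$ from the Hopkins–Mahowald theorem. They deduce an $E_1$-equivalence $L(\mathbb R)_{(2)}\simeq H(\mathbb Z_{(2)}[x^{\pm1}])$.
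* They also construct an $E_1$-section of $L^s(\mathbb Z)\to L(\mathbb R)$. In [HLN, §1.3] they ask whether this map is a split square-zero extension of $E_k$-rings, for $1\le k\le\infty$. They leave open even whether their section is an $E_2$-map.

### 1.2. New results

**Theorem A.** There is a map of $E_\infty$-rings $\iota\colon H\mathbb Z\to L^s(\mathbb Z)_{(2)}$.

Thus $\mathbb L^s$, $\mathbb L^n$, and $L^s(R)_{(2)}$ for every commutative ring $R$, are $E_\infty$-algebras over $H\mathbb Z$. This yields our strengthening of Hu's theorem.

**Theorem B.** For $\star\in\{s,n\}$ and every $0\le m\le\infty$, division by the Thom class $\iota U$ is an equivalence
$$\operatorname{Map}_{E_m}(M^\star,\mathbb L^\star)\simeq\operatorname{Map}_{E_m}(B^\star,SL_1\mathbb L^\star).$$
These equivalences are compatible with lowering $m$ and with the maps $B^s\to B^n$ and $\mathbb L^s\to\mathbb L^n$. For $m=0$ they send $\sigma^\star$ to $c^\star$.

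Consequently, for every $m\le\infty$, the space of $E_m$-refinements of Ranicki's orientation $\sigma^\star$ is equivalent to the space of $m$-fold loop structures on the characteristic class $c^\star$.

The previously known $E_2$-map gives such a comparison only for $m\le2$.

Laures and McClure [LM] refine $\sigma^s$ to an $E_\infty$-map. Theorem B therefore makes **the total Morgan–Sullivan and de Rham class $c^s$ an infinite loop map**. In this deduction, as in [HLN, LNS], we do not distinguish their $E_\infty$-structure on $L^s(\mathbb Z)$ from that of [C4]. None of Theorems A–D uses that convention. An $E_\infty$-refinement of $\sigma^n$ is announced in [HLN]. We neither use nor construct one.

The next result needs no localization. It answers the question of [HLN] for every $k$.

**Theorem C.** There is an equivalence of $E_\infty$-rings over $L(\mathbb R)$
$$L^s(\mathbb Z)\simeq L(\mathbb R)\oplus\Sigma L(\mathbb R)/2,$$
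where the right side is the trivial square-zero extension. On 2-local connective covers, its second component is the de Rham component of $\Phi^s$. Thus the de Rham class is an $E_\infty$-derivation.

In Theorem B, the infinite loop structure on $SL_1\mathbb L^\star$ comes from the tensor product of forms. The last theorem compares this product with the cup product.

**Theorem D.** The map $\Phi^s$ refines to an equivalence of $E_2$-rings. However, $\mathbb L^s$ and $H(\pi_*\mathbb L^s)$ are not equivalent as $E_9$-rings.

We do not determine the exact threshold between these two bounds.

**Method.** For odd $p$, Devalapurkar and Raksit [DR], building on Bökstedt–Madsen, identify $THH(\mathbb Z)^{tC_p}$ with the Tate construction of the image-of-$J$ spectrum. They point out that there appears to be no exact analogue at 2. We use their idea of comparing these two Tate constructions. For a suitable ring $J$, we show that the comparison at 2 is surjective in nonnegative degrees and that an $E_\infty$-derivation detects its kernel. This suffices to lift the map from $H\mathbb Z$. A second derivation, coming from $K_3(\mathbb Z)=\mathbb Z/48$, proves Theorem C.

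## 2. Preliminaries

We identify abelian groups with their Eilenberg–Mac Lane spectra, and $\mathbb Z_2$ denotes the 2-adic integers. Write $X^t=X^{tC_2}$, with trivial action unless another is specified. The functor $(-)^t$ is exact and lax symmetric monoidal. For $X$ bounded below, $X^t$ is 2-complete and depends only on the 2-completion of $X$ [NS, I.2.9, I.3.1]. We have
$$\pi_*\mathbb F_2^t=\mathbb F_2[a^{\pm1}],\qquad \pi_*\mathbb Z^t=\mathbb F_2[a^{\pm2}],\qquad Sq^ia^n=\binom ni a^{n+i},$$
where $a^n$ has homotopical degree $-n$.

In Sections 2–4, the symbols $\mathbb S,ko,ku,KO$ denote 2-completions, and
$$K=K(\mathbb Z)^\wedge_2,\quad K'=K(\mathbb Z[\tfrac12])^\wedge_2,\quad K_{\mathbb R}=K(\mathbb R)^\wedge_2,\quad T=THH(\mathbb Z)^\wedge_2.$$
The group $C_2$ acts on the first three by duality, and on $T$ through $C_2\subset S^1$.

### 2.1. Results used

**(L)** For commutative rings $R$ there is a natural $E_\infty$-map $L^s(R)\to K(R)^t$ [C4]. For $R=\mathbb Z$ it is a 2-completion, by the solution of the homotopy limit problem [C3, §3.1].

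**(K1)** The unit $\mathbb S\to K$ is an isomorphism on $\pi_i$ for $i\le2$. On $\pi_3$ it is an injection $\mathbb Z/8\to\mathbb Z/16$ [Q, LS].

**(K2)** We have $K_{\mathbb R}\simeq ko$ [Su], and the fibre of $K'\to K_{\mathbb R}$ has underlying spectrum $\Sigma ku$. Indeed, $K'$ is Bökstedt's pullback $ko\times_{ku}K(\mathbb F_3)^\wedge_2$ [We, RW], and by Quillen $K(\mathbb F_3)^\wedge_2$ is the fibre of $\psi^3-1\colon ku\to\tau_{\ge2}ku$.

**(K3)** The fibre of $K\to K'$ is $\mathbb Z_2^-$, meaning $\mathbb Z_2$ with the sign action. Indeed, by Quillen's localization sequence it is $K(\mathbb F_2)^\wedge_2\simeq\mathbb Z_2$. Its homotopy group is generated by the boundary of the unit $2\in K_1(\mathbb Z[\frac12])$, and duality inverts units.

**(T)** We have $\pi_0T=\mathbb Z_2$ and $\pi_{4k-1}T=\mathbb Z_2/2k$ for $k\ge1$, and the other homotopy groups vanish [Bö]. The cyclotomic Frobenius is an equivalence of $E_\infty$-rings $T\simeq\tau_{\ge0}T^t$ ([Ro]; see [NS] for multiplicativity). The trace gives an $E_\infty$-map $K\to T^{hC_2}$ [BGT, NS].

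**(KO)** The operation $\psi=\psi^3$ is an $E_\infty$-automorphism of $KO$ [GH]. For the resulting action of $\mathbb Z$, we have $KO^{h\mathbb Z}\simeq L_{K(1)}\mathbb S$. Moreover,
$$\pi_*ko^t=\mathbb Z_2[y^{\pm1}],\qquad |y|=4.$$
The groups are computed in [DM], and the unit $y$ comes from the spin structure on four times the sign representation.

### 2.2. Derivations

For an $E_\infty$-ring $B$ and a $B$-module $N$, write $B\oplus N$ for the trivial square-zero extension. A *derivation along* $f\colon A\to B$ is a lift of $f$ to an $E_\infty$-map $A\to B\oplus N$. It has an underlying map of spectra $A\to N$, whose restriction to the fibre of $f$ is $A$-linear.

**Lemma 2.1.**

1. Let $f\colon A\to B$ and $g\colon B\to C$ be $E_\infty$-maps, and let $I$ be the fibre of $f$. Suppose given a derivation $A\to C\oplus N$ along $gf$, and a $B$-linear map $N\to N'$ such that $I\to N\to N'$ is an equivalence. Then $A\simeq B\oplus N'$ over $B$. In particular, $f$ has an $E_\infty$-section.
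2. The Tate construction takes a $C_2$-equivariant derivation $A\to B\oplus N$ to a derivation $A^t\to B^t\oplus N^t$.

*Proof.* (1) Since $B\times_C(C\oplus N)=B\oplus N$, we obtain an $E_\infty$-map $A\to B\oplus N\to B\oplus N'$ over $B$. It is an equivalence on fibres over $B$, hence an equivalence.

(2) The rings $B\oplus\Sigma^kN$ form a spectrum object in equivariant $E_\infty$-rings over $B$. The functor $(-)^t$ on $E_\infty$-rings preserves finite limits, so it produces a spectrum object in $E_\infty$-rings over $B^t$. Such spectrum objects are the trivial square-zero extensions by $B^t$-modules [HA, §7.3.4]. The underlying spectrum of the module is the fibre of the augmentation, which is $N^t$. ∎

**Lemma 2.2.** Let $A$ be a connective $E_\infty$-$\mathbb S$-algebra with a possibly trivial $C_2$-action. Suppose that the cofibre $C$ of $\mathbb S\to A$ is $n$-connective, with $n\ge1$ and $\pi_nC=\mathbb F_2$. Then there is an equivariant derivation
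$$A\longrightarrow\mathbb Z_2\oplus\Sigma^n\mathbb F_2$$
along $A\to\pi_0A$ whose underlying map is $A\to C\to\tau_{\le n}C$.

*Proof.* Let $\Lambda$ be the cotangent complex of $A$ over $\mathbb S$. The universal derivation gives a map
$$A\longrightarrow\mathbb Z_2\oplus\tau_{\le n}(\mathbb Z_2\otimes_A\Lambda).$$
This map is functorial in $A$, hence equivariant. The underlying map of the universal derivation factors through $C$, and the induced map $A\otimes_{\mathbb S}C\to\Lambda$ has $2n$-connective fibre [HA, §7.4.3]. Therefore $\tau_{\le n}C\to\tau_{\le n}(\mathbb Z_2\otimes_A\Lambda)$ is an equivalence. ∎

## 3. Proof of Theorem A

### 3.1. The ring $J$

Put $P=\tau_{\le1}\mathbb S$ and $bso=\tau_{\ge2}ko$. The unit gives an $E_\infty$-map $P\to(\tau_{\le1}ko)^{h\mathbb Z}$ whose composite to $\tau_{\le1}ko$ is an equivalence. Define the $E_\infty$-ring
$$J=ko^{h\mathbb Z}\times_{(\tau_{\le1}ko)^{h\mathbb Z}}P.$$

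The map $J\to ko$ lies over $P\simeq\tau_{\le1}ko$. On fibres over $P$ it is $bso^{h\mathbb Z}\to bso$. Hence there is a cofibre sequence
$$\Sigma^{-1}bso\xrightarrow{\ \partial\ }J\longrightarrow ko\xrightarrow{\ \theta\ }bso.\tag{2}$$
Comparison with $ko^{h\mathbb Z}\to ko$ shows that $\theta$ lifts $\psi-1$.

The spectrum $bso^{h\mathbb Z}$ is 1-connective, and $\Sigma^{-1}bso\to bso^{h\mathbb Z}$ is an isomorphism on $\pi_1=\mathbb F_2$. The cofibre of $\mathbb S\to J$ equals that of $\tau_{\ge2}\mathbb S\to bso^{h\mathbb Z}$. It is therefore 1-connective with $\pi_1=\mathbb F_2$. Lemma 2.2 gives a derivation
$$J\longrightarrow\mathbb Z_2\oplus\Sigma\mathbb F_2.\tag{3}$$
Its underlying map $d$ satisfies $d\partial=\Sigma^{-1}w$, where $w\colon bso\to\Sigma^2\mathbb F_2$ is the Postnikov truncation.

**Lemma 3.1.** There is an $E_\infty$-map $J\to K^{hC_2}$.

*Proof.* Let $E=L_{K(1)}K$ with its induced action, and let $F$ be the fibre of $K\to E$. Since $\mathbb Z_2$ is $K(1)$-acyclic, (K3) gives $E\simeq L_{K(1)}K'$.

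The fibres of the $K(1)$-localization maps of $ko$ and $\Sigma ku$ have homotopy only in degrees $\le-2$. By (K2), the same holds for $K'$. Thus (K3) gives $\pi_iF=0$ for $i>0$ and $\pi_0F=\mathbb Z_2^-$.

The module $\mathbb Z_2^-$ has no nonzero invariants, so $\pi_iF^{hC_2}=0$ for $i\ge0$. Hence $K^{hC_2}\to E^{hC_2}$ is bijective on positive homotopy groups and injective on $\pi_0$. Equivalently,
$$\tau_{\ge0}K^{hC_2}\simeq\tau_{\ge0}E^{hC_2}\times_{\pi_0E^{hC_2}}\pi_0K^{hC_2}.$$

As $E^{hC_2}$ is $K(1)$-local, there is an $E_\infty$-map
$$J\longrightarrow KO^{h\mathbb Z}=L_{K(1)}\mathbb S\longrightarrow E^{hC_2}.$$
The ring $J$ is connective and $\pi_0J=\pi_0\mathbb S$. So the image of $\pi_0J$ lies in $\pi_0K^{hC_2}$, and the map lifts to the pullback. ∎

Give $J$ the trivial action. Lemma 3.1 is then an equivariant $E_\infty$-map $J\to K$. Composing its underlying map with the trace $K\to T^{hC_2}$ gives an equivariant $E_\infty$-map $J\to T$. We obtain $E_\infty$-maps
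$$T^t\longleftarrow J^t\longrightarrow K^t\simeq L^s(\mathbb Z)^\wedge_2.\tag{4}$$

The space of equivariant $E_\infty$-maps $J\to\mathbb Z_2$ is contractible. So the three maps $J^t\to\mathbb Z^t$ obtained through $T$, through $ko$, and from (3) agree.

By (T), the ring $T^t$ receives an $E_\infty$-map from $\mathbb Z$. We will lift this map to $J^t$.

### 3.2. A Tate calculation

**Lemma 3.2.**

1. The map $\pi_{4k}bso^t\to\pi_{4k}ko^t$ is injective with image $4\mathbb Z_2y^k$, and $\pi_{4k+3}bso^t=0$.
2. For $m\equiv1,2\pmod4$, we have $\pi_mbso^t=\mathbb F_2$, and $w^t$ is injective on this group.
3. We have $\psi(y)=9y$.

*Proof.* The Postnikov sequence $\Sigma\mathbb F_2\to P\to\mathbb Z_2$ has k-invariant $Sq^2$. For even $n$, the class $Sq^2a^n$ is nonzero exactly when $n\equiv2\pmod4$. The long exact sequence therefore gives:

* $\pi_{4k}P^t$ has order 4;
* $\pi_{4k+1}P^t=0$;
* $\pi_j(\Sigma\mathbb F_2)^t\to\pi_jP^t$ is an isomorphism for $j\equiv2,3\pmod4$.

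We claim that $2\ne0$ in $\pi_0P^t$. Let $\lambda$ be the sign representation. The class $1+\lambda\in ko^0(BC_2)$ is the transfer of 1, so it vanishes in $\pi_0ko^t$. Thus $2=1-\lambda$ there. The image of $1-\lambda$ in $\pi_0P^t$ is the image of $w_1(\lambda)=a\in\pi_0(\Sigma\mathbb F_2)^t$. This is nonzero because $\pi_1\mathbb Z^t=0$.

It follows that $\pi_{4k}P^t$ is cyclic of order 4, generated by the image of $y^k$. The long exact sequence of $bso^t\to ko^t\to P^t$ now proves (1).

For $m\equiv1,2\pmod4$, the same sequence gives isomorphisms
$$\mathbb F_2\{a^{-m}\}=\pi_{m+1}(\Sigma\mathbb F_2)^t\cong\pi_{m+1}P^t\cong\pi_mbso^t.$$
The composite $\Sigma\mathbb F_2\to P\to\Sigma bso\to\Sigma^3\mathbb F_2$ is $Sq^2$, since $\eta^2\ne0$ in $\pi_2ko$. So $w^t$ sends the generator to $Sq^2a^{-m}$. This is nonzero because $-m\equiv3,2\pmod4$, which proves (2).

For (3), let $\alpha$ generate $\pi_4ko$, so that $\psi\alpha=9\alpha$ and $\alpha$ complexifies to $2\beta^2$. The standard formula for a complex oriented theory gives
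$$\pi_*ku^t=ku_*((z))/(2z-\beta z^2)=\mathbb Z_2[z^{\pm1}],\qquad\beta=2z^{-1}.$$
Hence $\alpha$ has nonzero image in $\pi_4ku^t$, and therefore in $\pi_4ko^t=\mathbb Z_2y$. This forces $\psi y=9y$. ∎

**Proposition 3.3.** For every $n\ge0$, the map $\pi_nJ^t\to\pi_nT^t$ is surjective, and $d^t$ is injective on its kernel.

*Proof.* Apply $(-)^t$ to (2). By Lemma 3.2, in degree $4k$ the map $\theta^t$ is
$$\mathbb Z_2y^k\longrightarrow4\mathbb Z_2y^k,\qquad y^k\longmapsto(9^k-1)y^k.$$
For $k\ge1$, the 2-adic valuation of $9^k-1$ is $3+v_2(k)$. Thus, for $n>0$, the map $\partial^t$ is onto $\pi_nJ^t$, and the groups are as follows.

| $n>0$ | $4k-1$ | $4k$ | $4k+1$ | $4k+2$ |
|---|---|---|---|---|
| $\pi_nJ^t$ | $\mathbb Z_2/2k$ | $\mathbb F_2$ | $\mathbb F_2$ | $0$ |
| $\pi_nT^t$ | $\mathbb Z_2/2k$ | $0$ | $0$ | $0$ |

In degree zero,
$$\pi_0J^t=\mathbb Z_2\cdot1\ \oplus\ \partial^t(\pi_1bso^t).$$
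The map to $\pi_0T^t=\mathbb Z_2$ is bijective on the first summand and zero on the second.

So for $n\equiv0,1\pmod4$ the map is surjective with kernel $\partial^t(\pi_{n+1}bso^t)$. Since $d\partial=\Sigma^{-1}w$, Lemma 3.2(2) shows that $d^t$ is injective on this kernel.

It remains to prove that the map is an isomorphism in degree $4k-1$, for $k\ge1$. The element $\theta^t(y^k)$ is divisible by 2 in $\pi_{4k}bso^t$. Hence the reduction of $y^k$ lifts to a class $\xi\in\pi_{4k}(J^t/2)$.

Since $y$ is a unit, $y^k$ maps to the nonzero element of $\pi_{4k}\mathbb Z^t=\mathbb F_2$. This group injects into $\pi_{4k}(\mathbb Z^t/2)$, so $\xi$ has nonzero image there. The map $J^t\to\mathbb Z^t$ factors through $T^t$. Therefore $\xi$ has nonzero image in $\pi_{4k}(T^t/2)$.

The Bockstein $\pi_{4k}(T^t/2)\to\pi_{4k-1}T^t$ is injective because $\pi_{4k}T^t=0$. Thus the Bockstein of $\xi$ is an element of order 2 in $\pi_{4k-1}J^t$ with nonzero image in $\pi_{4k-1}T^t$. A homomorphism from a cyclic 2-group that does not kill the element of order 2 is injective. The two groups have the same order, so the map is bijective. ∎

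### 3.3. Construction of $\iota$

Using the $E_\infty$-map $\mathbb Z\to T\simeq\tau_{\ge0}T^t$, form the pullback of $E_\infty$-rings
$$Q=\mathbb Z\times_{\tau_{\ge0}T^t}\tau_{\ge0}J^t.$$
Let $I$ be the fibre of $Q\to\mathbb Z$. By the surjectivity in Proposition 3.3, $I$ is connective, and
$$\pi_nI=\ker(\pi_nJ^t\to\pi_nT^t)\qquad(n\ge0).$$

Put $N=(\Sigma\mathbb F_2)^t$. By (3) and Lemma 2.1(2), there is a derivation
$$Q\longrightarrow J^t\longrightarrow\mathbb Z^t\oplus N$$
along $Q\to\mathbb Z\to T^t\to\mathbb Z^t$. By Proposition 3.3, the map $I\to N$ is injective on homotopy groups.

Regard $N$ as a $\mathbb Z$-module through $\mathbb Z\to T^t\to\mathbb Z^t$. Every $\mathbb Z$-module spectrum splits as the sum of its shifted homotopy groups, so $N\simeq\bigoplus_{n\in\mathbb Z}\Sigma^n\mathbb F_2$. Let $N\to N'$ be the projection to the summands in those degrees where $\pi_nI\ne0$. Then $I\to N'$ is an equivalence.

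By Lemma 2.1(1), the map $Q\to\mathbb Z$ has an $E_\infty$-section. Together with (4), this gives $E_\infty$-maps
$$\mathbb Z\longrightarrow Q\longrightarrow J^t\longrightarrow L^s(\mathbb Z)^\wedge_2.$$

Finally, $L^s(\mathbb Z)_{(2)}$ is the pullback of $L^s(\mathbb Z)^\wedge_2$ and $L^s(\mathbb Z)_{\mathbb Q}$ over $(L^s(\mathbb Z)^\wedge_2)_{\mathbb Q}$. The space of $E_\infty$-maps from $\mathbb Z$ to any rational $E_\infty$-ring is contractible. So the map lifts to $L^s(\mathbb Z)_{(2)}$. This proves Theorem A. ∎

Composing $\mathbb Z\to J^t$ with $J^t\to ko^t$ instead gives the following.

**Corollary 3.4.** The rings $ko^{tC_2}$ and $ku^{tC_2}$, formed with trivial actions, admit $E_\infty$-$H\mathbb Z$-algebra structures.

## 4. The square-zero splitting

We prove the first assertion of Theorem C. The identification with the de Rham class is made in Section 6.

By (K1), the cofibre of $\mathbb S\to K$ is 3-connective with $\pi_3=\mathbb F_2$. Lemma 2.2 gives a derivation
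$$K\longrightarrow\mathbb Z_2\oplus\Sigma^3\mathbb F_2$$
that is equivariant for duality. Its underlying map $\delta\colon K\to\Sigma^3\mathbb F_2$ is surjective on $\pi_3$.

**Proposition 4.1.** The map $\delta^t$ is nonzero on $\pi_{-3}K^t=\mathbb F_2\{ex^{-1}\}$.

*Proof.* Consider the equivariant composite
$$\kappa\colon\mathbb Z_2^-\longrightarrow K\xrightarrow{\ \delta\ }\Sigma^3\mathbb F_2,$$
where the first map comes from (K3). We regard $\kappa$ as a class in $H^3((\mathbb Z_2^-)_{hC_2};\mathbb F_2)$ and determine it.

Let $G$ and $G'$ be the fibres of $K\to K_{\mathbb R}$ and $K'\to K_{\mathbb R}$. There is an equivariant fibre sequence $\mathbb Z_2^-\to G\to G'$, and $\kappa$ factors through $G$.

By (K1) and $\pi_3ko=0$, the spectrum $G$ is 3-connective and $\pi_3G\to\pi_3K$ is onto. By (K2), $G'\simeq\Sigma ku$ nonequivariantly. It follows that $G=\tau_{\ge3}G'$ and $\pi_3G=\mathbb Z_2$. Moreover, the composite
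$$\mathbb Z_2^-\longrightarrow G\longrightarrow\tau_{\le3}G=\Sigma^3\mathbb Z_2\tag{5}$$
is nonequivariantly the first k-invariant of $ku$. The mod 2 reduction of that k-invariant is $Sq^3$.

The action on $\pi_3G$ is by $\pm1$. Its quotient $\pi_3K$ contains an element of order 8 that comes from the sphere and is therefore fixed. So the action on $\pi_3G$ is trivial. The class $\kappa$ is the mod 2 reduction of (5), and hence $Sq^1\kappa=0$ in equivariant cohomology.

Let $u\colon\mathbb Z_2^-\to\mathbb F_2$ be reduction. The nonequivariant cohomology of $\mathbb Z_2$ is $\mathcal A/\mathcal ASq^1$, where $\mathcal A$ is the Steenrod algebra. It is generated by the equivariant class $u$, so the homotopy orbit spectral sequence collapses. Through degree 4, the equivariant cohomology is therefore the free $\mathbb F_2[a]$-module on $u,Sq^2u,Sq^3u,Sq^4u$. Thus
$$\kappa=Sq^3u+c_1\,a\,Sq^2u+c_2\,a^3u,\qquad c_1,c_2\in\mathbb F_2.$$
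For degree reasons $Sq^1u$ is a multiple of $au$. So the coefficient of $a\,Sq^3u$ in $Sq^1\kappa$ is $c_1$, and $c_1=0$.

For odd $n$, the generator $g_n$ of $\pi_{-n}(\mathbb Z_2^-)^t=\mathbb F_2$ has $u^t(g_n)=a^n$. Consequently
$$\kappa^t(g_n)=\left(\binom n3+c_2\right)a^{n+3}.$$
The map $\kappa^t$ factors through $K^t$, and $\pi_{-1}K^t=0$ by (L). Taking $n=1$ gives $c_2=0$. Taking $n=3$ then gives $\kappa^t(g_3)=a^6\ne0$, which proves the proposition. ∎

Put $N=(\Sigma^3\mathbb F_2)^t$. By (L) and Lemma 2.1(2), we have a derivation
$$L^s(\mathbb Z)\longrightarrow K^t\longrightarrow\mathbb Z^t\oplus N.$$
The truncation $K\to\mathbb Z_2$ factors equivariantly through $K_{\mathbb R}$. By naturality in (L), this is a derivation along
$$L^s(\mathbb Z)\longrightarrow L(\mathbb R)\longrightarrow K_{\mathbb R}^t\longrightarrow\mathbb Z^t.$$

Let $I$ be the fibre of $L^s(\mathbb Z)\to L(\mathbb R)$, so that $\pi_*I=\mathbb F_2[x^{\pm1}]e$. The map $I\to N$ is $L^s(\mathbb Z)$-linear and is nonzero on $ex^{-1}$. Since $x$ is invertible, it is injective on all homotopy groups.

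Each group $\pi_iN$ is $\mathbb F_2$. The generators in degrees $0,1,2,3$ extend to an $L(\mathbb R)$-linear map
$$\bigoplus_{i=0}^3\Sigma^iL(\mathbb R)/2\longrightarrow N,$$
which is an equivalence because $x$ acts invertibly. Let $N\to\Sigma L(\mathbb R)/2$ be the projection to the summand $i=1$. Its composite with $I\to N$ is an equivalence. Lemma 2.1(1) now gives an equivalence of $E_\infty$-rings over $L(\mathbb R)$,
$$L^s(\mathbb Z)\simeq L(\mathbb R)\oplus\Sigma L(\mathbb R)/2.\tag{6}$$
∎

## 5. Proof of Theorem B

We first show that the structures constructed above refine the classical ones. Put
$$H=H(\pi_*\mathbb L^s)=H\big(\mathbb Z_{(2)}[x,e]/(2e,e^2)\big).$$

**Lemma 5.1.**

1. Every homotopy ring map $H\mathbb Z\to H$ is homotopic to the standard one.
2. A homotopy ring map $H\to H$ that induces the identity on homotopy groups is homotopic to the identity.

*Proof.* (1) The mod 2 reduction of such a map corresponds to a homomorphism of graded rings
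$$H_*(H\mathbb Z;\mathbb F_2)=\mathbb F_2[\zeta_1^2,\zeta_2,\zeta_3,\dots]\longrightarrow\mathbb F_2[x,e]/(e^2).$$
The generators have degrees $2,3,7,15,\dots$, and the target vanishes in those degrees. So all components of positive degree vanish mod 2. For $i>0$, the group $H^i(H\mathbb Z;\mathbb Z_{(2)})$ is killed by 2, by Cartan's calculation, and hence injects into mod 2 cohomology. So all components of positive degree vanish.

(2) By (1), the map is $H\mathbb Z$-linear up to homotopy. As an $H\mathbb Z$-module, $H\simeq H\mathbb Z\otimes W$, where
$$W=\bigvee_{k\ge0}\big(S^{4k}_{(2)}\vee S^{4k+1}/2\big).$$
The map is therefore determined by its restriction to $W$. Since $\pi_{4k+2}H=0$, that restriction is determined by its values on the bottom cells of the summands. ∎

*Proof of Theorem B.* Let $X$ be $BSTop$ or $BSG$, with Thom spectrum $M$. The Thom class $U\colon M\to\pi_0M=\mathbb Z$ is an $E_\infty$-map. Hence the Thom isomorphism
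$$H\mathbb Z\otimes M\simeq H\mathbb Z\otimes\Sigma^\infty_+X$$
is an equivalence of $E_\infty$-$H\mathbb Z$-algebras [AB, §3]. It is natural for $BSTop\to BSG$.

For any $E_\infty$-$H\mathbb Z$-algebra $R$ and any $0\le m\le\infty$, adjunction gives
$$
\begin{aligned}
\operatorname{Map}_{E_m}(M,R)
&\simeq\operatorname{Map}_{E_m\text{-}H\mathbb Z}(H\mathbb Z\otimes M,R)\\
&\simeq\operatorname{Map}_{E_m\text{-}H\mathbb Z}(H\mathbb Z\otimes\Sigma^\infty_+X,R)\\
&\simeq\operatorname{Map}_{E_m}(X,SL_1R).
\end{aligned}
$$
The last step uses that $X$ is connected. These equivalences are natural in $X$ and $R$, and commute with lowering $m$. By Theorem A, they apply to $\mathbb L^s\to\mathbb L^n$.

For $m=0$, the orientation $\sigma^\star$ corresponds to the unique class $c\in(\mathbb L^\star)^0(B^\star)$ with $\sigma^\star=c\cdot\iota U$. By Lemma 5.1(1), $\Phi^s\iota$ is the standard map. Since $\Phi^n$ is compatible with $\Phi^s$, so is $\Phi^n\iota$. As $\Phi^\star$ is multiplicative,
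$$\Phi^\star\sigma^\star=\Phi^\star(c)\cdot U.$$
Comparison with (1) gives $\Phi^\star(c)=c^\star$.

The last assertion of the theorem follows by taking the fibres of the forgetful maps from level $m$ to level $0$, over $\sigma^\star$ and $c^\star$ respectively. ∎

## 6. Proof of Theorem D

### 6.1. The $E_2$-equivalence

Let $R=L(\mathbb R)_{(2)}$, which is an $E_\infty$-$H\mathbb Z$-algebra by Theorem A. The algebra $H(\mathbb Z[x^{\pm1}])$ is the Thom spectrum of the symmetric monoidal functor
$$\mathbb Z\longrightarrow\operatorname{Pic}(H\mathbb Z),\qquad k\longmapsto\Sigma^{4k}H\mathbb Z.$$
By [AB, §3], an $E_2$-nullhomotopy of its composite to $\operatorname{Pic}(R)$ gives an $E_2$-$H\mathbb Z$-algebra map $H(\mathbb Z[x^{\pm1}])\to R$.

Delooping the composite twice gives a map $\mathbb{CP}^\infty\to B^2\operatorname{Pic}(R)$. The unit $x\in\pi_4R$ provides a nullhomotopy on $S^2$. The obstruction to extending it over the cell of dimension $2j$, for $j\ge2$, lies in
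$$\pi_{2j}B^2\operatorname{Pic}(R)=\pi_{2j-3}R=0.$$
We obtain an equivalence of $E_2$-$H\mathbb Z$-algebras $H(\mathbb Z_{(2)}[x^{\pm1}])\simeq R$ that preserves $x$.

Combining this with (6) gives $E_2$-equivalences
$$L^s(\mathbb Z)_{(2)}\simeq R\otimes_{\mathbb Z}(\mathbb Z\oplus\Sigma\mathbb F_2)\simeq H\big(\mathbb Z_{(2)}[x^{\pm1},e]/(2e,e^2)\big).$$
The composite is the identity on homotopy groups. By Lemma 5.1(2), its connective cover is homotopic to $\Phi^s$. This proves the first assertion of Theorem D.

It also identifies the second component of (6) with the components of $\Phi^s$ in degrees $4k+1$. This completes the proof of Theorem C. ∎

### 6.2. The obstruction at $E_9$

Suppose that $H\simeq\mathbb L^s$ as $E_9$-rings. Use the $E_\infty$-maps $H(\mathbb Z[x])\to H$ and $\mathbb L^s\to K^t\to\mathbb F_2^t$ to obtain an $E_9$-map
$$g\colon H(\mathbb Z[x])\longrightarrow\mathbb F_2^t.$$
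A generator of $\pi_4\mathbb L^s$ becomes a unit in $K^t$, so $g(x)=a^{-4}$.

For an $E_9$-ring $A$ and $z\in\pi_4A$, the quadratic power operation is a class $\mathcal P(z)\in\widetilde A^0(D)$, natural for $E_9$-maps, where
$$D=S^8_+\wedge_{C_2}(S^4\wedge S^4)=\Sigma^4\mathbb{RP}^{12}_4.$$
Let $v\in\widetilde H^8(D;\mathbb Z)$ be the Thom class. The reduced mod 2 cohomology of $D$ has basis $vs^i$ for $0\le i\le8$, where $|s|=1$. Steenrod operations act on $vs^i$ as they do on $s^{4+i}\in H^*(\mathbb{RP}^{12};\mathbb F_2)$.

Since $\mathbb Z[x]$ is strictly commutative, $\mathcal P(x)=x^2v$. Naturality gives
$$\mathcal P(a^{-4})=a^{-8}g(v).$$
Under $\mathbb F_2^t\simeq\prod_i\Sigma^i\mathbb F_2$, the components of $g(v)$ are stable cohomology operations applied to $v$. Every homogeneous Steenrod operation sends $s^4$ to zero or to some $s^{2^j}$, and never to $s^{12}$. So the coefficient of $vs^8$ in $\mathcal P(a^{-4})$ is zero.

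On the other hand, $\mathbb F_2^t$ is an $E_\infty$-algebra over the cochain algebra $\mathbb F_2^{hC_2}$. Steenrod's total power operation is multiplicative and sends $a$ to $a^2+as$. Therefore
$$\mathcal P(a^{-4})=v\,(a^2+as)^{-4}=v\,\big(a^{-8}+a^{-12}s^4+a^{-16}s^8\big).$$
Here the coefficient of $vs^8$ is nonzero. This contradiction proves Theorem D. ∎
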